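\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\begin{center}
\Large \textbf{Prescribed Generic Formal Fibers in All Characteristics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $T$ be a complete local ring and $G$ a set of prime ideals of $T$ with fewer than $|T|$ maximal elements. We determine when $G$ is the generic formal fiber of a local domain, a quasi-excellent local domain, or an excellent local domain with completion $T$. No assumption is made on the characteristic. In particular, a complete local ring of prime characteristic is the completion of an excellent local domain if and only if it is reduced and equidimensional. The bound on the number of maximal elements is optimal, and beyond it the problem depends on set theory: we exhibit a set of prime ideals of $\CC[[x,y]]$ that is a generic formal fiber if and only if the continuum hypothesis holds.
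\end{abstract}

\section{\textbf{\textsc{Introduction}}}

Let $A$ be a local domain with quotient field $K$ and completion $T$. The generic formal fiber of $A$ is $\Spec(T\otimes_A K)$, which we identify with the set of prime ideals $P$ of $T$ satisfying $P\cap A=(0)$. We are interested in the inverse problem. Given a complete local ring $(T,M)$ and a nonempty set $G\subseteq\Spec T$, is there a local domain with completion $T$ and generic formal fiber $G$, and can it be chosen excellent?

Write $C$ for the set of maximal elements of $G$, $k$ for $T/M$, and $\Pi$ for the prime subring of $T$. The answers involve the following conditions, to which we refer by number throughout.
\begin{enumerate}
\item[(1)] $\Ass T\subseteq G$ and $M\notin G$.
\item[(2)] Every prime ideal contained in a member of $G$ belongs to $G$.
\item[(3)] $P\cap\Pi=(0)$ for all $P\in G$.
\item[(4)] $T_P$ is regular for all $P\in C$.
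\item[(5)] $T$ is equidimensional.
\end{enumerate}
Suppose $T$ is not a field. For finite $C$, Charters and Loepp \cite[Theorems 3.1 and 4.1]{CL} proved that $G$ is a generic formal fiber exactly when (1)--(3) hold. If $T$ has characteristic zero, they also proved that $G$ is the generic formal fiber of an excellent domain exactly when (1)--(5) hold. Aiello, Loepp and Vu \cite{ALV} solved the same two problems for countable $C$, and Jiang et al.\ \cite{JKLMT}, again with $C$ countable, also controlled the generic formal fibers of polynomial rings over $A$. All of these results on excellent domains assume characteristic zero. So do Loepp's characterization of the completions of excellent local domains \cite{Lo} and its quasi-excellent analogue, due to Baron et al.\ \cite{BELPT}. As pointed out in \cite{CL}, the difficulty in characteristic $p$ is to make the generic formal fiber geometrically regular.

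In Section \ref{main} we show that (1)--(3) characterize generic formal fibers whenever $|C|<|T|$. We also show that this bound cannot be improved for any $T$ of dimension at least two that is the completion of a domain.

In Section \ref{excellent} we remove the hypothesis on the characteristic. For $|C|<|T|$ and $T$ of any characteristic, $G$ is the generic formal fiber of an excellent domain with completion $T$ if and only if (1)--(5) hold. To our knowledge this is new in characteristic $p$ even for finite $C$, and it completes the characterization of the completions of excellent local domains. We settle the quasi-excellent case as well. There (5) can be dropped, except when $T$ has characteristic $p$ and $[k:k^p]$ is finite.

In Section \ref{large} we allow $C$ to be arbitrary. For $T$ of characteristic zero and cardinality $\aleph_1$, we find all generic formal fibers when $\dim T=2$, and in any dimension we find those of the domains whose proper quotients are complete. We then give a subset of $\Spec\CC[[x,y]]$ that is a generic formal fiber if and only if the continuum hypothesis (CH) holds. Thus the usual axioms of set theory do not decide the unrestricted problem.

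Our construction descends from the transfinite method of Heitmann \cite{He}, in the form used in \cite{LR,Lo,CL}, where $A$ is made to surject onto many quotients of $T$. We build the field $K$ rather than the ring, and then put $A=K\cap T$; intersections of this kind are studied in \cite{HRS}. The main new step occurs in characteristic $p$ with $[k:k^p]$ finite. In that case $K$ must have a finite $p$-basis of prescribed size, so we cannot keep adjoining $p$-independent elements. Instead we fix the $p$-basis at the outset. With each new element we adjoin all of its iterated coordinates with respect to this basis. A lacunary series provides an element whose coordinates of each level are algebraically independent modulo every member of $C$ at once.

Rings are commutative with identity, and local rings are Noetherian. We write $\kappa(P)$ for the residue field at a prime ideal $P$, and $\Omega_R$ for the module of absolute differentials of a ring $R$. The $p$-rank of a field $E$ of characteristic $p$ is $\dim_E\Omega_E$. A set is \emph{small} if its cardinality is less than $|T|$. Finally, $\NN=\{0,1,2,\ldots\}$.

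\section{\textbf{\textsc{The Construction}}}\label{construction}

We first record the standard results that we need. Part (a) is in \cite[Theorems 75 and 76]{MCA} and \cite[Theorems 31.6 and 31.7]{Mat}. Part (b) is \cite[$0_{\mathrm{IV}}$, 22.5.8]{EGA}. Part (c) follows from the Cartier equality \cite[Theorem 26.10]{Mat}, and (d) follows from Cohen's structure theorem and (c).

\begin{prop}\label{facts}
\begin{enumerate}
\item[(a)] A local ring is quasi-excellent if and only if its formal fibers are geometrically regular. A quasi-excellent local domain is excellent if and only if its completion is equidimensional.
\item[(b)] Let $R$ be a local ring with residue field $E$, containing a field $K$ of characteristic $p$. Then $R$ is geometrically regular over $K$ if and only if $R$ is regular and $\Omega_K\otimes_KE\to\Omega_R\otimes_RE$ is injective.
\item[(c)] If $E'/E$ is a finite extension of fields of characteristic $p$, then the kernel and cokernel of $\Omega_E\otimes_EE'\to\Omega_{E'}$ have the same finite dimension.
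\item[(d)] Let $T$ be a complete local ring of characteristic $p$ and let $P\in\Spec T$. Then $T$ has a coefficient field $k$, and $T/P$ is finite over the power series ring $k[[y_1,\ldots,y_l]]$ for every system of parameters $y_1,\ldots,y_l$ of $T/P$. If $k$ has finite $p$-rank $r$, then $T$ is finite over $T^p$ and $\kappa(P)$ has $p$-rank $r+\dim T/P$.
\end{enumerate}
\end{prop}

For the rest of this section, $(T,M)$ is a complete local ring of dimension at least one and $G$ is a set of prime ideals containing $\Ass T$. Put
\[
S=T\setminus\bigcup_{P\in G}P,\qquad L=S^{-1}T .
\]
The set $S$ consists of nonzerodivisors and contains every divisor of each of its elements. Hence $T\subseteq L$, and $S$ is the set of elements of $T$ that are units in $L$.

\begin{defin}
A subfield $K$ of $L$ is \emph{full} if it meets $u+aT$ for all $u\in T$ and $a\in S$.
\end{defin}

A full subfield produces the domain we want, with no further work needed to make it Noetherian.

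\begin{prop}\label{full}
Suppose $S\cap M\neq\emptyset$, let $K$ be a full subfield of $L$, and let $A=K\cap T$. Then
\begin{enumerate}
\item[(a)] $A$ is a local domain with quotient field $K$ and completion $T$;
\item[(b)] the generic formal fiber of $A$ is $\{P\in\Spec T\mid P\cap S=\emptyset\}$;
\item[(c)] $A/I\cong T/IT$ is complete for every nonzero ideal $I$ of $A$;
\item[(d)] $A$ is quasi-excellent if and only if $L$ is geometrically regular over $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Nonzero elements of $A$ are units of $L$, so they lie in $S$. If $a\in S\cap M$, then $K$ contains an element of $a+a^2T$, and this element is a unit multiple of $a$. So every element of $S$ has an associate in $A$. Therefore $L$ is the localization of $T$ at $A\setminus\{0\}$, and $K$ is the quotient field of $A$. If an element of $A$ is a unit of $T$, its inverse lies in $K\cap T$. Thus $\m=M\cap A$ is the only maximal ideal of $A$, and $\m\neq(0)$.

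Let $0\neq a\in A$. If $t\in T$ and $at\in A$, then $t\in K$, so $aT\cap A=aA$. Since $K$ is full, $A/aA\to T/aT$ is an isomorphism. It follows that every nonzero ideal $I$ of $A$ is finitely generated and satisfies $A/I\cong T/IT$. The case $I=\m$ gives $\m T=M$, and the case $I=\m^n$ then gives $A/\m^n\cong T/M^n$. This proves (a), (b) and (c). By (c), the formal fiber ring at a nonzero prime $\mathfrak p$ of $A$ is $\kappa(\mathfrak p)$ itself. The one at $(0)$ is $L$, so (d) follows from Proposition \ref{facts}(a).
\end{proof}

All of our full subfields come from the following recursion.

\begin{lem}\label{recursion}
Let $\mathcal K$ be a family of subfields of $L$ that has a countable member and is closed under unions of nonempty chains. Suppose that for every small $K\in\mathcal K$, $u\in T$ and $a\in S$ there is $K'\in\mathcal K$ that contains $K$, meets $u+aT$, and satisfies $|K'|\le|K|+\aleph_0$. Then $\mathcal K$ has a full member.
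\end{lem}

\begin{proof}
The ring $T$ is uncountable (see Lemma \ref{card}). List the pairs in $T\times S$ as $(u_\alpha,a_\alpha)$, where $\alpha$ runs over the ordinals less than $|T|$. Let $K_0\in\mathcal K$ be countable, obtain $K_{\alpha+1}$ from $K_\alpha$ and $(u_\alpha,a_\alpha)$ by the hypothesis, and take unions at limit ordinals. By induction $|K_\alpha|\le|\alpha|+\aleph_0<|T|$, so the process never stops early. The union of all the $K_\alpha$ is full.
\end{proof}

Next we need many elements that stay distinct modulo many prime ideals. Fix a set $X\subseteq T$ of representatives for $k$. For $y\in M$ and $\ep\in X^{\NN}$, let
\[
\sigma_y(\ep)=\sum_{j\ge0}\ep_jy^{j+1}.
\]

\begin{lem}\label{card}
If $P\in\Spec T$ and $y\in M\setminus P$, then the elements $\sigma_y(\ep)$ are pairwise distinct modulo $P$. Moreover, $|T|=|X^{\NN}|=|k|^{\aleph_0}$.
\end{lem}

\begin{proof}
If $\ep$ and $\ep'$ first differ at the index $m$, then $\sigma_y(\ep)-\sigma_y(\ep')$ is a unit times $y^{m+1}$. This proves the first claim. As $\dim T\ge1$, such $P$ and $y$ exist, so $|T|\ge|k|^{\aleph_0}$. For the reverse inequality, $T$ embeds in $\prod_nT/M^n$, and each factor has the cardinality of a finite power of $k$.
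\end{proof}

The countable case of the next lemma is well known; see \cite{SV}.

\begin{lem}\label{avoid}
Let $D$ be a small set of nonmaximal prime ideals of $T$. If an ideal $I$ is contained in no member of $D$, then it is not contained in their union.
\end{lem}

\begin{proof}
Replacing $I$ by $IM$, we may assume $I\subseteq M$. Given $a,b\in M$, consider the elements $a+\sigma_b(\ep)$ of $(a,b)$, and let $P\in D$. If $b\in P$ and $a\notin P$, none of them lies in $P$. If $b\notin P$, at most one value of $\ep$ gives an element of $P$. Since $D$ is small, some $c\in(a,b)$ lies only in those members of $D$ that contain both $a$ and $b$. Applying this successively to a finite list of generators of $I$, we obtain an element of $I$ that lies in no member of $D$.
\end{proof}

\begin{defin}
The set $G$ is \emph{admissible} if it satisfies (1)--(3) and $C$ is small.
\end{defin}

Let $G$ be admissible. Each member of $G$ lies in a member of $C$, so Lemma \ref{avoid} and (2) give
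\begin{equation}\label{spec}
G=\{P\in\Spec T\mid P\cap S=\emptyset\}.\tag{$*$}
\end{equation}
In particular $S\cap M\ne\emptyset$, and for the rest of this section we fix $y\in S\cap M$. The maximal ideals of $L$ are the ideals $PL$ with $P\in C$. So an element of $L$ is a unit exactly when its image in $\kappa(P)$ is nonzero for every $P\in C$.

Every subfield $K$ of $L$ embeds in each of these fields $\kappa(P)$. We call $t_1,\ldots,t_m\in L$ \emph{independent over $K$} if their images in $\kappa(P)$ are algebraically independent over $K$ for every $P\in C$. In that case every nonzero polynomial over $K$ takes a unit value at $(t_1,\ldots,t_m)$, and so $L$ contains the rational function field $K(t_1,\ldots,t_m)$.

\begin{lem}\label{basic}
If $G$ is admissible, then $L$ has a full subfield.
\end{lem}

\begin{proof}
We apply Lemma \ref{recursion} to the family of all subfields of $L$. By (3), it contains the quotient field of $\Pi$. Let $K$ be a small subfield, $u\in T$ and $a\in S$. For each $P\in C$, the elements $u+a\sigma_y(\ep)$ are distinct modulo $P$, so at most $|K|+\aleph_0$ of them are algebraic over $K$ in $\kappa(P)$. Since $|C|(|K|+\aleph_0)<|T|$, one of these elements, say $t$, is independent over $K$. Take $K'=K(t)$.
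\end{proof}

Lemma \ref{basic} is all that the main theorem requires. The remaining lemmas concern excellence in characteristic $p$. For $P\in C$, put
\[
V_P=\Omega_T\otimes_T\kappa(P)=\Omega_{T_P}\otimes_{T_P}\kappa(P).
\]
In view of Proposition \ref{facts}(b), we want a full subfield $K$ for which every map $\Omega_K\otimes_K\kappa(P)\to V_P$ is injective. When $k$ has infinite $p$-rank, there is room to give each new element a new differential.

\begin{lem}\label{infinite}
Suppose that $G$ is admissible, $T$ has characteristic $p$, and $[k:k^p]$ is infinite. Then $L$ has a full subfield $K$ such that $\Omega_K\otimes_K\kappa(P)\to V_P$ is injective for all $P\in C$.
\end{lem}

\begin{proof}
Choose a coefficient field, so that $k[[y]]\subseteq T$ and $F=k((y))\subseteq L$. We first show that $[F:F^p]=|T|$. Let $v_0,v_1,\ldots\in k$ be linearly independent over $k^p$, and choose $k^p$-linear maps $\psi_j\colon k\to k^p$ with $\psi_j(v_j)=1$ and $\psi_j(v_i)=0$ for $i\ne j$. Applied to coefficients, $\psi_j$ gives a continuous $k^p((y))$-linear map $F\to k^p((y))$. For $z\in yk[[y]]$, let $w_z=\sum_iv_iz^{pi}$, so that $\psi_j(w_z)=z^{pj}$. A finite relation $\sum f_zw_z=0$ with $f_z\in F^p$ yields $\sum f_zz^{pj}=0$ for all $j$. By the Vandermonde determinant, all $f_z$ vanish. Thus $[F:F^p]=|k|^{\aleph_0}=|T|$, and $F$ has a $p$-basis $B$ with $|B|=|T|$. After multiplying its members by powers of $y^p$, we may assume $B\subseteq k[[y]]$.

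Next, let $P\in C$. We claim that $\Omega_F\otimes_F\kappa(P)\to\Omega_{\kappa(P)}$ has finite-dimensional kernel. Extend $y$ to a system of parameters $y,y_2,\ldots,y_l$ of $T/P$, and let $E$ be the quotient field of $k[[y,y_2,\ldots,y_l]]$. Every derivation of $F$ extends coefficientwise to the field $F((y_2))\cdots((y_l))$, which contains $E$. Hence the $db$ with $b\in B$ remain linearly independent in $\Omega_E$. Since $\kappa(P)$ is finite over $E$, the claim follows from Proposition \ref{facts}(c).

Let $\mathcal K$ consist of the subfields $K$ of $L$ for which $\Omega_K\otimes_K\kappa(P)\to\Omega_{\kappa(P)}$ is injective for all $P\in C$. This family contains $\Fp$ and is closed under unions of chains. Let $K\in\mathcal K$ be small, $u\in T$ and $a\in S$. For $P\in C$, let $W_P$ be the subspace of $\Omega_{\kappa(P)}$ spanned by $dK$, $du$ and $da$. By the claim, at most $|K|+\aleph_0$ elements $b\in B$ have $db\in W_P$. Also, at most $|K|+\aleph_0$ elements $b\in B$ make $u+ab$ algebraic over $K$ in $\kappa(P)$. So we can choose $b\in B$ such that $t=u+ab$ is independent over $K$ and $db\notin W_P$ for all $P\in C$. As $a\,db=dt-du-b\,da$, the image of $dt$ in $\Omega_{\kappa(P)}$ is not in the span of $dK$. Since
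\[
\Omega_{K(t)}=(\Omega_K\otimes_KK(t))\oplus K(t)\,dt,
\]
we have $K(t)\in\mathcal K$. By Lemma \ref{recursion}, $\mathcal K$ has a full member. It has the required property because the map to $\Omega_{\kappa(P)}$ factors through $V_P$.
\end{proof}

We turn to finite $p$-rank. A single regular local ring that is finite over its subring of $p$th powers has a $p$-basis \cite{KN}. We need one $p$-basis that serves for all $P\in C$. Given $n$, write $I_e=\{0,\ldots,p^e-1\}^n$ for $e\in\NN$, and $b^\alpha=b_1^{\alpha_1}\cdots b_n^{\alpha_n}$.

\begin{lem}\label{pbasis}
Suppose that $G$ is admissible, (4) and (5) hold, $T$ has characteristic $p$, and $k$ has finite $p$-rank $r$. Let $n=r+\dim T$. Then there are $b_1,\ldots,b_n\in T$, independent over $\Fp$, such that
\begin{enumerate}
\item[(a)] $db_1,\ldots,db_n$ is a basis of $V_P$ for every $P\in C$;
\item[(b)] every element of $L$ is uniquely of the form $\sum_{\alpha\in I_1}z_\alpha^pb^\alpha$ with $z_\alpha\in L$.
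\end{enumerate}
\end{lem}

\begin{proof}
For $P\in C$, the exact sequence $PT_P/P^2T_P\to V_P\to\Omega_{\kappa(P)}\to0$ and the regularity of $T_P$ give
\[
\dim V_P\le\hgt P+r+\dim T/P\le n.
\]
Suppose $b_1,\ldots,b_{i-1}$ have been chosen, and let $W_P\subseteq V_P$ be the span of their differentials. For $z,z'\in T$ we have
\[
d(z+\sigma_y(\ep)^pz')=dz+\sigma_y(\ep)^p\,dz'.
\]
Unless $W_P$ contains both $dz$ and $dz'$, this vector lies in $W_P$ for at most one $\ep$. So some $\ep$ keeps it out of all such $W_P$. Apply this successively to a finite list of generators of $T$ over $T^p$, whose differentials span every $V_P$. We obtain $b\in T$ with $db\notin W_P$ whenever $W_P\ne V_P$. Now let $b_i=b+\sigma_y(\ep')^p$, where $\ep'$ is chosen as in Lemma \ref{basic} to make $b_i$ independent over $\Fp(b_1,\ldots,b_{i-1})$. Note that $db_i=db$. After $n$ steps, the $db_i$ span every $V_P$.

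Fix $P\in C$, and let $R=T_P^p[b_1,\ldots,b_n]$. This is a local ring over which $T_P$ is finite. By Nakayama's lemma $\Omega_{T_P/R}=0$, so $T_P$ is unramified over $R$. That is, the maximal ideal of $R$ generates $PT_P$ and the residue field extension is separable. This extension is also purely inseparable, hence trivial, and Nakayama's lemma gives $R=T_P$. Thus the $p^n$ monomials $b^\alpha$ with $\alpha\in I_1$ generate $T_P$ over $T_P^p$. The quotient field of the domain $T_P$ is $\kappa(Q)$ for a minimal prime $Q$ of $T$, and it has $p$-rank $n$ by (5) and Proposition \ref{facts}(d). So these monomials are a basis of $T_P$ over $T_P^p$. It follows that $\Omega_{T_P}$ is free on $db_1,\ldots,db_n$, which proves (a).

The map $(z_\alpha)\mapsto\sum z_\alpha^pb^\alpha$ from $L^{I_1}$ to $L$ is $L$-linear if $L$ acts on the target through Frobenius. We have just shown that it is bijective after localizing at each maximal ideal of $L$. This proves (b).
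\end{proof}

Iterating (b), we find that for each $e\in\NN$ every $z\in L$ has a unique expansion
\[
z=\sum_{\alpha\in I_e}\lambda_{e,\alpha}(z)^{p^e}b^\alpha,\qquad \lambda_{e,\alpha}(z)\in L.
\]
These are the $\lambda$-functions familiar from the theory of separably closed fields. By uniqueness they are additive, $\lambda_{0,0}(z)=z$, and
\begin{equation}\label{refine}
\lambda_{e,\alpha}(z)=\sum_{\beta\in I_1}\lambda_{e+1,\alpha+p^e\beta}(z)^p\,b^\beta.\tag{$**$}
\end{equation}
We seek an element whose coordinates satisfy no algebraic relation modulo any $P\in C$. Each possible relation will exclude only a discrete set of candidates. Here $Z\subseteq X^{\NN}$ is \emph{discrete} if every element of $Z$ has a finite initial segment that it shares with no other element of $Z$. The next lemma is a special case of a theorem of Spadaro \cite{Sp}; we include the short proof.

\begin{lem}\label{discrete}
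The set $X^{\NN}$ is not the union of a small family of discrete sets.
\end{lem}

\begin{proof}
Suppose the family has at most $\theta$ members, where $\aleph_0\le\theta<|T|$. If $|X|\le\theta$, each discrete set injects into the set of finite sequences from $X$. The union then has at most $\theta$ elements.

If $|X|>\theta$, we define a sequence $\ep$ recursively. Given $\ep_0,\ldots,\ep_{m-1}$, consider those members $Z$ of the family in which exactly one element $\zeta$ begins with this segment. Choose $\ep_m$ different from $\zeta_m$ for all of these. If $\ep$ belonged to a member $Z$, it would be the only element of $Z$ beginning with $\ep_0,\ldots,\ep_{m-1}$ for some $m$. This contradicts the choice of $\ep_m$.
\end{proof}

We can now prove the key lemma.

\begin{lem}\label{key}
In the situation of Lemma \ref{pbasis}, let $K$ be a small subfield of $L$, $u\in T$ and $a\in S$. Then there is $t\in u+aT$ such that, for every $e\in\NN$, the elements $\lambda_{e,\beta}(t)$ with $\beta\in I_e$ are independent over $K$.
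\end{lem}

\begin{proof}
Replacing $a$ by $ay$, we may assume $a\in M$. For $\alpha\in\NN^n$, let $h(\alpha)=\ell_1^{\alpha_1}\cdots\ell_n^{\alpha_n}$, where $\ell_i$ is the $i$th prime number. Then $h$ is injective, and $h(\alpha+\gamma)>h(\alpha)$ for $\gamma\neq0$. Put $N_j(\alpha)=(j+2)^{h(\alpha)}$. For $\ep\in X^{\NN}$, define
\[
t(\ep)=u+\sum_{j\ge0}\ \sum_{\alpha\in I_j}\bigl(\ep_j\,a^{N_j(\alpha)}\bigr)^{p^j}b^\alpha\ \in\ u+aT.
\]
Fix $P\in C$, $e\in\NN$, and a nonzero polynomial $f\in K[Y_\beta\mid\beta\in I_e]$. Write $\lambda(\ep)$ for the tuple of images in $\kappa(P)$ of the elements $\lambda_{e,\beta}(t(\ep))$, and let $Z$ be the set of $\ep$ with $f(\lambda(\ep))=0$. The triples $(P,e,f)$ form a small set. By Lemma \ref{discrete}, it suffices to show that $Z$ is discrete.

Fix $\ep\in Z$, and suppose $\ep'$ first differs from $\ep$ at an index $m\ge e$. For $\beta\in I_e$, let
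\[
\delta_\beta=\sum_{j\ge m}\ \sum_{\gamma\in I_{j-e}}\bigl((\ep'_j-\ep_j)\,a^{N_j(\beta+p^e\gamma)}\bigr)^{p^{j-e}}b^\gamma\ \in\ T.
\]
For $j\ge e$, each $\alpha\in I_j$ is uniquely $\beta+p^e\gamma$ with $\beta\in I_e$ and $\gamma\in I_{j-e}$. Therefore $t(\ep')-t(\ep)=\sum_\beta\delta_\beta^{p^e}b^\beta$, and so $\lambda(\ep')=\lambda(\ep)+\delta$, where $\delta$ is the image of $(\delta_\beta)$. Put $q=p^{m-e}$. In $\delta_\beta$, the term with $j=m$ and $\gamma=0$ is a unit times $a^{qN_m(\beta)}$. Every other term is divisible by a strictly higher power of $a$. Hence
\[
\delta_\beta=(\text{unit})\cdot a^{q(m+2)^{h(\beta)}}.
\]

The polynomial $f(\lambda(\ep)+Y)$ over $\kappa(P)$ is nonzero. Clearing denominators, we obtain a nonzero constant multiple $g(Y)=\sum_{\mu\in\Lambda}c_\mu Y^\mu$, where $\Lambda$ is finite and $0\ne c_\mu\in T/P$. Note that $g$ does not depend on $\ep'$. We have
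\[
\delta^\mu=(\text{unit})\cdot a^{q\,\nu_\mu(m)},\qquad\text{where}\quad \nu_\mu(m)=\sum_{\beta\in I_e}\mu_\beta(m+2)^{h(\beta)}.
\]
Since $h$ is injective, the $\nu_\mu$ are distinct polynomials in $m$. So there is $\mu_0\in\Lambda$ such that, for all large $m$, we have $\nu_\mu(m)\ge\nu_{\mu_0}(m)+1$ for every other $\mu\in\Lambda$. For these $m$,
\[
g(\delta)=a^{q\,\nu_{\mu_0}(m)}\bigl((\text{unit})\cdot c_{\mu_0}+a^qw\bigr)\quad\text{for some } w\in T/P.
\]
By Krull's intersection theorem, $c_{\mu_0}\notin a^q(T/P)$ once $m$ is large. Since $a$ is nonzero in the domain $T/P$, we get $g(\delta)\neq0$, that is, $\ep'\notin Z$. The lower bound on $m$ does not depend on $\ep'$, so $Z$ is discrete.
\end{proof}

\begin{lem}\label{finite}
In the situation of Lemma \ref{pbasis}, $L$ has a full subfield $K$ such that $\Omega_K\otimes_K\kappa(P)\to V_P$ is injective for all $P\in C$.
\end{lem}

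\begin{proof}
Let $\mathcal K$ be the family of subfields $K$ of $L$ that contain $b_1,\ldots,b_n$ and satisfy $K=K^p(b_1,\ldots,b_n)$. For such a field, $\Omega_K$ is spanned by the $db_i$, so the injectivity follows from Lemma \ref{pbasis}(a). The family contains $\Fp(b_1,\ldots,b_n)$ and is closed under unions of chains.

Given a small $K\in\mathcal K$, $u\in T$ and $a\in S$, take $t$ from Lemma \ref{key}. Then $K_e=K(\lambda_{e,\beta}(t)\mid\beta\in I_e)$ is a subfield of $L$ for each $e$. By \eqref{refine} and the fact that $K\in\mathcal K$,
\[
K_e\subseteq K_{e+1}^p(b_1,\ldots,b_n)\subseteq K_{e+1}.
\]
So $K'=\bigcup_eK_e$ belongs to $\mathcal K$. It contains $K$ and $t$, and $|K'|\le|K|+\aleph_0$. Now apply Lemma \ref{recursion}.
\end{proof}

\section{\textbf{\textsc{The Main Theorem and Its Sharpness}}}\label{main}

If $T$ is a field, the only candidate for $G$ is $\{(0)\}$, and $A=T$ realizes it. We exclude this case from our statements.

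\begin{thm}\label{mainthm}
Let $(T,M)$ be a complete local ring that is not a field, and let $G$ be a nonempty subset of $\Spec T$ with fewer than $|T|$ maximal elements. Then $G$ is the generic formal fiber of a local domain $A$ with completion $T$ if and only if (1)--(3) hold. In that case $A$ can be chosen so that $A/I$ is complete for every nonzero ideal $I$.
\end{thm}

\begin{proof}
Suppose $A$ exists. Its maximal ideal generates $M\neq(0)$, so $M\notin G$. By flatness, the nonzero elements of $A$ are nonzerodivisors on $T$, so $\Ass T\subseteq G$. Condition (2) is immediate, and (3) holds because $\Pi\subseteq A$.

Conversely, (1) implies $\dim T\ge1$, and $G$ is admissible. Lemma \ref{basic} gives a full subfield $K$ of $L$. By Proposition \ref{full} and \eqref{spec}, the ring $A=K\cap T$ has all the required properties.
\end{proof}

\begin{ex}
\textit{Let $k$ be an extension field of $\CC$ with $|k|>|\CC|$, let $T=k[[x,y]]$, and let $G$ consist of $(0)$ and the ideals $(y-cx)$ with $c\in\CC$.}

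Conditions (1)--(3) hold and $|C|<|T|$. So $G$, which has uncountably many maximal elements, is the generic formal fiber of a local domain with completion $T$.
\end{ex}

In dimension one, (1) forces $C$ to be finite. In higher dimensions, $T$ has at most $|T|$ ideals, so the only case not covered is $|C|=|T|$. The theorem always fails there.

\begin{prop}\label{sharp}
Let $(T,M)$ be the completion of a local domain of dimension at least two. Then there is a set $G\subseteq\Spec T$ with exactly $|T|$ maximal elements that satisfies (1)--(3) and is not the generic formal fiber of any local domain with completion $T$. If $T$ is reduced, $G$ can be chosen to satisfy (4) as well.
\end{prop}

\begin{proof}
Choose a nonzerodivisor $y\in M$. If $\Pi=\mathbb Z$ and $k$ has characteristic $p$, multiply $y$ by the nonzerodivisor $p$. If $T$ is reduced, its singular locus is closed and contains no associated prime; in this case also multiply $y$ by a nonzerodivisor vanishing on that locus. Then $G=\{P\mid y\notin P\}$ satisfies (1)--(3), and it satisfies (4) if $T$ is reduced.

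Suppose $G$ is the generic formal fiber of $(A,\m)$, and let $0\ne a\in\m$. A minimal prime $Q$ of $aT$ has height one and is not in $G$. So $Q$ contains $y$, and is one of the finitely many minimal primes of $yT$. By prime avoidance, one of these height one primes contains $\m$, and therefore contains $\m T=M$. This contradicts $\dim T\geq2$. Finally, Theorem \ref{mainthm} shows that $G$ must have $|T|$ maximal elements.
\end{proof}

\section{\textbf{\textsc{The Excellent Case}}}\label{excellent}

We now combine the characteristic $p$ lemmas of Section \ref{construction}. Proposition \ref{sharp} shows that the bound on $|C|$ is optimal here too.

\begin{thm}\label{exthm}
Let $(T,M)$ be a complete local ring, of any characteristic, that is not a field. Let $G$ be a nonempty subset of $\Spec T$ with fewer than $|T|$ maximal elements.
\begin{enumerate}
\item[(a)] $G$ is the generic formal fiber of an excellent local domain with completion $T$ if and only if (1)--(5) hold.
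\item[(b)] Suppose $T$ has characteristic $p>0$ and $[k:k^p]$ is finite. Then $G$ is the generic formal fiber of a quasi-excellent local domain with completion $T$ if and only if (1)--(5) hold.
\item[(c)] In all other cases, $G$ is the generic formal fiber of a quasi-excellent local domain with completion $T$ if and only if (1)--(4) hold.
\end{enumerate}
In each part, the domain can be chosen so that its quotients by nonzero ideals are complete.
\end{thm}

\begin{proof}
Let $A$ be a quasi-excellent local domain with quotient field $K$, completion $T$ and generic formal fiber $G$. Theorem \ref{mainthm} gives (1)--(3). For $P\in G$, the ring $T_P$ is a localization of $T\otimes_AK$, so it is geometrically regular over $K$. This gives (4). If $A$ is excellent, Proposition \ref{facts}(a) gives (5).

The necessity of (5) in (b) is essentially due to Kunz \cite{Ku}; here is a direct argument. Let $r$ be the $p$-rank of $k$, and let $Q$ be a minimal prime of $T$. Then $T_Q=\kappa(Q)$, and $\Omega_K\otimes_K\kappa(Q)\to\Omega_{\kappa(Q)}$ is injective by Proposition \ref{facts}(b). The $p$th powers of the elements of $M$ generate an $M$-primary ideal $J$, so $T=A+J$. Since $T$ is finite over $T^p$, Nakayama's lemma gives $T=T^p[A]$. Hence the map above is also surjective. So $r+\dim T/Q$ equals the $p$-rank of $K$, which does not depend on $Q$. This proves (5).

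Conversely, assume (1)--(4), and assume also (5) in the situation of (b). Then $G$ is admissible. The localizations of $L$ at its maximal ideals are the rings $T_P$ with $P\in C$, so $L$ is regular. We claim that $L$ has a full subfield $K$ over which it is geometrically regular. In characteristic zero, any full subfield will do, and Lemma \ref{basic} provides one. In characteristic $p$, take $K$ from Lemma \ref{infinite} or Lemma \ref{finite}, according as $[k:k^p]$ is infinite or finite. By Proposition \ref{facts}(b), each $T_P$ with $P\in C$ is geometrically regular over $K$, and hence so is $L$.

By Proposition \ref{full} and \eqref{spec}, $A=K\cap T$ is a quasi-excellent local domain with completion $T$ and generic formal fiber $G$, and its proper quotients are complete. If (5) holds, $A$ is excellent by Proposition \ref{facts}(a).
\end{proof}

In characteristic zero, the two parts of the following corollary are proved in \cite{Lo} and \cite{BELPT}, respectively.

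\begin{cor}\label{completions}
Let $T$ be a complete local ring with residue field $k$.
\begin{enumerate}
\item[(a)] $T$ is the completion of an excellent local domain if and only if $T$ is reduced and equidimensional and no nonzero element of $\Pi$ is a zerodivisor.
\item[(b)] The same statement holds for quasi-excellent local domains, with equidimensionality required only when $T$ has characteristic $p>0$ and $[k:k^p]$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $T$ is not a field. If $T$ is the completion of a quasi-excellent local domain with quotient field $K$, then $T$ embeds in the regular ring $T\otimes K$ and is therefore reduced. The other conditions follow as in the first two paragraphs of the preceding proof, which do not use the bound on $|C|$. For the converse, let $G$ be the set of minimal primes of $T$. It satisfies (1)--(4), and Theorem \ref{exthm} applies.
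\end{proof}

\begin{ex}
\textit{Let $k$ be a field of characteristic $p$, and let $T=k[[x,y,z]]/(xy)$ and $T'=k[[x,y,z]]/(xy,xz)$.}

The ring $T$ is equidimensional and is regular at $(x)$ and at $(y,z)$. So it is the completion of an excellent local domain whose generic formal fiber has exactly these two maximal elements. This is the characteristic $p$ form of \cite[Example 3]{CL}. The ring $T'$ is reduced but not equidimensional. It is the completion of a quasi-excellent local domain if and only if $[k:k^p]$ is infinite.
\end{ex}

\section{\textbf{\textsc{Arbitrary Fibers}}}\label{large}

We now drop the bound on $|C|$, keeping the notation $S$ and $L$. Since Lemma \ref{avoid} is no longer available, (2) must be strengthened. We also need $S$ to be large.
\begin{enumerate}
\item[($2'$)] $G=\{P\in\Spec T\mid P\cap S=\emptyset\}$.
\item[(6)] $S$ meets $u+aT$ for all $u\in T$ and $a\in S$.
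\end{enumerate}
We use Hensel's lemma in the following form: if $g\in M$ and $H\in T[Y]$, then for every $w\in T$ there is $\tau\in T$ with $\tau+gH(\tau)=w$. The next lemma replaces the counting argument of Lemma \ref{basic}.

\begin{lem}\label{newton}
Suppose that $T$ has characteristic zero and that (1), ($2'$), (3) and (6) hold. Let $K$ be a countable subfield of $L$, $u\in T$ and $a\in S$. Then there is $t\in u+aT$ such that $f(t)$ is a unit of $L$ for every nonzero $f\in K[Y]$.
\end{lem}

\begin{proof}
By (1) and ($2'$), $S\cap M\ne\emptyset$. Call a coset $t_0+gT$ with $g\in S\cap M$ a \emph{ball}. We claim that if $f\in T[Y]$ has leading coefficient in $S$, then every ball $t_0+gT$ contains a ball $t_1+g_1T$, with $g_1\in gM$, on which $f$ takes values in $S$.

We induct on the degree. In degree zero, take $t_0+g^2T$. In positive degree, (3) shows that the derivative $f'$ has leading coefficient in $S$. After shrinking the ball, we may therefore assume that $s_0=f'(t_0)\in S$. Taylor's formula gives $H\in T[Y]$ with
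\[
f(t_0+gs_0\tau)=f(t_0)+gs_0^2\bigl(\tau+gH(\tau)\bigr)\qquad\text{for all }\tau\in T.
\]
By (6), $S$ contains an element $s=f(t_0)+gs_0^2w$ with $w\in T$. By Hensel's lemma, $f(t_1)=s$ for some $t_1\in t_0+gT$. On the ball $t_1+g^2sT$, the values of $f$ are unit multiples of $s$. This proves the claim.

Now list the nonzero polynomials in $K[Y]$. Multiply each by an element of $S$ so that it lies in $T[Y]$; its leading coefficient is then in $S$. Starting from a ball inside $u+aT$, apply the claim to these polynomials in turn. We obtain nested balls $t_i+g_iT$ with $g_i\in M^i$. Since $T$ is complete and its ideals are closed, the balls have a common point $t$.
\end{proof}

In dimension two, (6) reduces to a topological condition.

\begin{lem}\label{dimtwo}
Suppose that $\dim T=2$, that $\Ass T\subseteq G$, and that $S$ is dense in the $M$-adic topology. Then (6) holds.
\end{lem}

\begin{proof}
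Let $u\in T$ and $a\in S$; we may assume $a\in M$. First suppose that $(u,a)\supseteq M^N$ for some $N$. Choose $s\in S$ with $s-u\in M^{N+1}\subseteq M(u,a)$. Then $s=(1+m_1)u+m_2a$ with $m_1,m_2\in M$, and $(1+m_1)^{-1}s$ lies in $S\cap(u+aT)$.

For the general case we use \cite[Theorem 124]{Ka}: if an ideal $J$ is contained in none of finitely many primes, then every coset of $J$ has an element outside all of them. So we may assume that $u$ lies in no minimal prime of $T$. Let $I=\bigcup_n(uT:a^n)$. Then $\dim T/I\le1$ and $a$ is a nonzerodivisor on $T/I$, so $I+aT$ contains a power of $M$. Only finitely many nonmaximal primes contain $a$, and none of them contains $I^2$. Hence there is $z\in I^2$ such that $(u+z,a)$ contains a power of $M$.

Write $a^nz=ru^2$ with $n\in\NN$ and $r\in T$. By the first case, $S$ contains an element $s=u+z+a^{n+1}w$ with $w\in T$. By Hensel's lemma, choose $\tau$ with $\tau-ar\tau^2=w$, and let $v=a^{n+1}\tau$. Then
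\[
(u+v)(a^n+ru-rv)=a^nu+ru^2+a^nv-rv^2=a^ns.
\]
Thus $u+v\in u+aT$ divides an element of $S$, and so it lies in $S$.
\end{proof}

By Lemma \ref{card}, the hypothesis $|T|=\aleph_1$ below says that CH holds and $|k|\le2^{\aleph_0}$.

\begin{thm}\label{chthm}
Let $T$ be a complete local ring of characteristic zero with $\dim T\ge1$ and $|T|=\aleph_1$. Let $G$ be any nonempty subset of $\Spec T$.
\begin{enumerate}
\item[(a)] $G$ is the generic formal fiber of a local domain $A$ with completion $T$, such that $A/I$ is complete for every nonzero ideal $I$, if and only if (1), ($2'$), (3) and (6) hold.
\item[(b)] If $\dim T=2$, then $G$ is the generic formal fiber of a local domain $A$ with completion $T$ if and only if (1), ($2'$) and (3) hold and $S$ is dense in $T$.
\end{enumerate}
In both parts, $A$ can be chosen excellent if and only if (4) and (5) also hold.
\end{thm}

\begin{proof}
Let $G$ be the generic formal fiber of a local domain $A$ with completion $T$. Then (1) and (3) hold as in Theorem \ref{mainthm}. Also $A\setminus\{0\}\subseteq S$, which gives ($2'$) and the density of $S$. Suppose in addition that the proper quotients of $A$ are complete, and let $u\in T$ and $a\in S$. The ideal $aT$ contains a nonzero $a'\in A$, since otherwise it would lie in a prime ideal disjoint from $A\setminus\{0\}$. As $A/a'A=T/a'T$, the coset $u+a'T$ contains some $v\in A$. One of $v$ and $v+a'$ is nonzero and so lies in $S$. This gives (6).

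Conversely, assume (1), ($2'$), (3) and (6); in part (b), Lemma \ref{dimtwo} supplies (6). We have $\mathbb Q\subseteq L$, and small subfields of $L$ are countable. If $K$ and $t$ are as in Lemma \ref{newton}, then $K(t)$ is a countable subfield of $L$. So Lemma \ref{recursion} gives a full subfield, and Proposition \ref{full} gives $A$. If (4) and (5) hold, then $L$ is regular and $A$ is excellent. Their necessity was shown in the proof of Theorem \ref{exthm}.
\end{proof}

Our last result shows that the appearance of CH is unavoidable. Fix an injective function $\varphi\colon\CC\to\CC$ whose image is algebraically independent over $\mathbb Q$. Using von Neumann's numbers \cite{vN}, one can take $\varphi$ to be an explicit Borel function. Let $G_\varphi\subseteq\Spec\CC[[x,y]]$ consist of $(0)$ and all ideals
\[
\Bigl(y-\sum_{n\ge1}c_nx^n\Bigr)\qquad\text{with } c_n\in\CC \text{ and } c_n\ne\varphi(c_1)\text{ for all }n\ge2.
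\]

\begin{thm}\label{indep}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G_\varphi$ is the generic formal fiber of a local domain with completion $\CC[[x,y]]$.
\item[(b)] $G_\varphi$ is the generic formal fiber of an excellent local domain with completion $\CC[[x,y]]$.
\item[(c)] The continuum hypothesis holds.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T=\CC[[x,y]]$ and $G=G_\varphi$. Conditions (1), (3), (4) and (5) are clear. A prime element of $T$ lies in $S$ unless it generates a member of $G$. Since $T$ is a two-dimensional unique factorization domain, ($2'$) follows. An ideal of the form $(y-f)$ with $f\in x\CC[[x]]$ determines $f$. So if $(y-\sum c_nx^n)\in G$, replacing one coefficient $c_n$, with $n$ large, by $\varphi(c_1)$ produces a nearby element of $S$. Doing this to the prime factors of a nonzero element of $T$ shows that $S$ is dense. Hence (c) implies (b) by Theorem \ref{chthm}. Clearly (b) implies (a).

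Assume (a), and let $A$ be such a domain. Since $A$ surjects onto $T/M^2$, we can choose $y'\in A$ with $y'\equiv y$, and for each $z\in\CC$ an element $a_z\in A$ with $a_z\equiv zx$, modulo $M^2$. Extend $\varphi(\CC)$ to a transcendence basis $B$ of $\CC$ over $\mathbb Q$. For each $z$, choose a countable set $B_z\subseteq B$ such that all coefficients of $y'$ and $a_z$ are algebraic over $\mathbb Q(B_z)$. The set $\Phi(z)=\varphi^{-1}(B_z)$ is countable.

Let $z,w\in\CC$, and let $E$ be the algebraic closure of $\mathbb Q(B_z\cup B_w)$ in $\CC$. The element $y'-a_z-a_w$ of $A$ lies in $E[[x,y]]$ and is congruent to $y-(z+w)x$ modulo $M^2$. By Weierstrass preparation, it is a unit times $y-\sum_{n\ge1}c_nx^n$, where $c_n\in E$ and $c_1=z+w$. The prime ideal it generates contains a nonzero element of $A$, so it is not in $G$. Hence $\varphi(z+w)=c_n\in E$ for some $n\geq2$. Since $B$ is algebraically independent, $\varphi(z+w)\in B_z\cup B_w$. We have shown that
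\[
z+w\in\Phi(z)\cup\Phi(w)\qquad\text{for all }z,w\in\CC.
\]
We finish with a counting argument of Sierpi\'nski \cite{Si}. Suppose $|\CC|>\aleph_1$, and choose $U\subseteq\CC$ with $|U|=\aleph_1$. There is $w\in\CC$ outside $\bigcup_{z\in U}(\Phi(z)-z)$. There is then $z\in U$ outside the countable set $\Phi(w)-w$. For this pair, $z+w\notin\Phi(z)\cup\Phi(w)$, a contradiction. So (c) holds.
\end{proof}

The same argument applies with $\CC$ replaced by any field of characteristic zero and cardinality at least $\aleph_2$. Hence the hypothesis $|T|=\aleph_1$ cannot be removed from Theorem \ref{chthm}, whether or not CH holds. When $|C|=|T|$, we have no criterion beyond Theorem \ref{chthm}. In particular we have none in characteristic $p$, and none in dimension at least three for domains whose proper quotients need not be complete.

\end{document}
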